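\documentclass[10pt, a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{On the geography of surfaces of maximal Albanese dimension and of irregular double planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the invariants $(K^2,\chi,q)$ of the minimal surfaces of general type
and maximal Albanese dimension with $K^2\leq 8\chi,$ apart from finitely many
triples and from the four values $8\chi-K^2=1,3,5,7.$
Within this range, every triple with $K^2\geq 4\chi+8(q-2)+2$ occurs.
Below the plane $K^2=4\chi+8(q-2)$ the invariants lie on eight lines and on a
sequence of planes attached to the modular curves $X(d),$ so the geography has
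infinitely many unbounded gaps. The constructions also give double planes with
$q=1$ for all $4\chi\leq K^2\leq 8\chi-8$ when $\chi$ is large.

\noindent 2020 Mathematics Subject Classification: 14J29, 14D06.
\end{abstract}

\section{Introduction}

The geographical problem asks which numerical invariants belong to some minimal
surface of general type. For the pair $(K^2,\chi),$ Persson (\cite{Pe}) filled most of the
region $K^2\leq 8\chi$ by means of double covers with singular branch curves.
Much less is known when the irregularity $q$ is prescribed as well (see the survey \cite{MP}).

Rito (\cite{Ri}) used such double covers to obtain double planes with
$p_g=q=1$ for each $K^2$ from $2$ to $8.$ These surfaces carry a rational pencil
of curves of genus $3$ which map onto a fixed elliptic curve. After a base change to an
irrational curve, such a pencil gives a surface of maximal Albanese dimension.
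Here we show that fibrations of genus $2$ and $3$ of this kind control the geography
of all surfaces of maximal Albanese dimension with $K^2\leq 8\chi,$ and we compute that geography.

The earlier results concern the lower boundary.
Pardini (\cite{Pa}) proved the Severi inequality $K^2\geq 4\chi,$ and the case of equality is
described in \cite{BPS} and \cite{LZ}. Under the hypothesis $K^2<\frac92\chi,$ Lu and Zuo (\cite{LZ}) proved
$K^2\geq 4\chi+4(q-2).$ Under the same hypothesis, Conti (\cite{Co}) showed that either equality holds or
$K^2\geq 4\chi+8(q-2),$ and that $K^2\ne4\chi+1$ if $q=2.$
Recently Du, Ling and L\"u (\cite{DLL}), building on \cite{DJLL}, found all the possible pairs
$(p_g,q)$ and the least $K^2$ for each of them, answering a question of Debarre (\cite{De}).

We determine which values of $K^2$ occur. For $d\geq 3$ put
$$\lambda_d:=\frac{1}{24}\,|SL_2(\mathbb Z/d)|=\frac{d^3}{24}\prod_{p|d}\left(1-\frac1{p^2}\right).$$

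\begin{theorem}\label{main}
Let $K^2,\chi,q$ be integers with $q\geq 2,$ $\chi>2\cdot 10^6,$ $K^2\leq 8\chi$ and
$8\chi-K^2\notin\{1,3,5,7\}.$ There is a minimal surface of general type and maximal
Albanese dimension with these invariants if and only if one of the following holds:
\begin{itemize}
\item[$\mathcal A)$] $K^2=4\chi+8(q-2)$ or $K^2\geq 4\chi+8(q-2)+2;$
\item[$\mathcal B_2)$] $K^2=4\chi+4(q-2);$
\item[$\mathcal B_d)$] for some integers $d\geq 3$ and $k\geq 1,$
$$\chi=q-2+k\lambda_d,\quad K^2=8(q-2)+\left(7-\tfrac6d\right)k\lambda_d,\quad
q-2\geq\left(1-\tfrac6d\right)k\lambda_d,$$
and the last inequality is an equality if $k=1;$
\item[$\mathcal C)$] the pair $(\chi,\,8\chi-K^2)$ is one of
$$(q-3,0),\quad (2q-8,0),\quad (2q-6,0),\quad (2q-5,0),$$
$$(2q-5,2),\quad (2q-4,2),\quad (2q-4,4),\quad (2q-3,6).$$
\end{itemize}
\end{theorem}

The restrictions come from the next result, in which there is no hypothesis on $K^2/\chi.$

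\begin{theorem}\label{structure}
Let $S$ be a minimal surface of general type and maximal Albanese dimension with $\chi>2\cdot10^6.$
If $\mathcal A$ fails, then either $S$ has a fibration of genus $2,$ or $S$ has a fibration of genus $3$
and $2q-8\leq\chi\leq 2q-2.$
\end{theorem}

The asymptotic picture is a triangle together with an infinite fan of segments.

\begin{corollary}\label{limit}
Consider the limits of $(K^2/\chi,\,q/\chi)$ as $\chi\to\infty,$ over minimal surfaces of general type
and maximal Albanese dimension with $K^2\leq8\chi.$ They form the union of the closed triangle with vertices
$(4,0),(8,0),(8,\frac12)$ and of the segments joining $(8,1)$ to the points $P_2,P_3,\ldots,P_\infty,$ where
$$P_d=\left(7-\tfrac6d,\,0\right)\ \ (d\leq 6),\qquad
P_d=(6+3y_d,\,y_d),\ \ y_d=\tfrac{d-6}{2d-6}\ \ (6\leq d\leq\infty).$$
\end{corollary}

Over a rational base the same constructions give a counterpart of Rito's examples for large $\chi.$

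\begin{theorem}\label{planes}
A minimal double plane of general type with $q=1$ satisfies $K^2\geq 4\chi-8.$
Such double planes exist for all $\chi\geq 200$ and all $K^2$ with $4\chi\leq K^2\leq 8\chi-8.$
\end{theorem}

Theorem \ref{main} leaves three cases open: positive signature, the four odd values of
$8\chi-K^2,$ and the finitely many triples with $\chi\leq 2\cdot10^6.$
We have not tried to optimize this constant.

The surfaces in $\mathcal B_d$ are base changes of the modular families of Xiao (\cite{Xi1}).
Fibrations of genus $3$ with relative irregularity $2,$ which account for most of $\mathcal C,$ were studied by
Barth (\cite{Ba}) and M\"oller (\cite{Mol}). Our contribution is to show that nothing else lies outside
$\mathcal A,$ and to fill $\mathcal A.$

Section \ref{prelim} collects the tools. Section \ref{restr} proves the restrictions, and
Section \ref{constr} contains the constructions. No machine computation is needed.

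\bigskip
\noindent{\bf Notation and conventions}

Varieties are complex and projective, and $\chi=1-q+p_g.$ Numerical equivalence is written $\equiv.$
A surface has {\em maximal Albanese dimension} if its Albanese map is generically finite.
It is a {\em double plane} if it has an involution with rational quotient.
A curve singularity is {\em negligible} if it is of type $A,$ $D$ or $E.$
By a {\em $(3,3)$-point} we mean three smooth branches, any two of them simply tangent.
We put
$$\delta:=8\chi-K^2,\qquad e:=K^2-4\chi-8(q-2),\qquad m:=\chi-2(q-2).$$
Thus $\delta+e=4m,$ and $\mathcal A$ fails exactly when $e<0$ or $e=1.$

\section{Preliminaries}\label{prelim}

\subsection{Fibrations}\label{fibr}

Let $f:S\rightarrow B$ be a relatively minimal fibration over a curve of genus $b,$
with general fibre $F$ of genus $g\geq 2.$ Write $K_f$ for the relative canonical class,
$\omega_f=\mathcal O_S(K_f),$ $\chi_f=\deg f_*\omega_f$ and $q_f=q-b.$ Then
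$$\chi=\chi_f+(g-1)(b-1),\qquad K^2=K_f^2+8(g-1)(b-1),$$
and therefore
\begin{equation}\label{erel}
\delta=8\chi_f-K_f^2,\qquad e=K_f^2-4\chi_f+4(g-3)(b-1)-8(q_f-1).
\end{equation}
If $b\geq 1,$ then $S$ is minimal, and it has maximal Albanese dimension exactly when $q_f>0.$
We use the following known facts.
\begin{itemize}
\item[(F1)] The class $K_f$ and the bundles $f_*\omega_f,$ $f_*\omega_f^{2}$ are nef, and
$\deg f_*\omega_f^2=K_f^2+\chi_f.$ The global $1$-forms generate a direct summand
$\mathcal O_B^{\,q_f}$ of $f_*\omega_f.$ One has $q_f\leq g,$ with equality only if $S=F\times B$
(\cite[Appendix]{De}, \cite{Vi}, \cite{Xi2}).
\item[(F2)] One has $K_f^2\geq(4-4/g)\chi_f,$ and $K_f^2\geq4\chi_f$ if $q_f>0$ (\cite{Xi2}).
\item[(F3)] Let $\mathcal E_1\subset\mathcal E_2\subset f_*\omega_f$ be subbundles whose minimal
Harder--Narasimhan slopes are $\mu_1>\mu_2\geq0.$ Let $d_i$ be the degree of the moving part of the linear series
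cut on $F$ by $\mathcal E_i.$ Then (\cite[Lemmas 2 and 3]{Xi2})
$$K_f^2\geq(d_1+d_2)(\mu_1-\mu_2)+(d_2+2g-2)\mu_2.$$
\item[(F4)] Suppose that $f$ is semistable, with $\nu_0$ non-separating and $\nu_1$ separating nodes in its fibres.
Then $12\chi_f=K_f^2+\nu_0+\nu_1.$ Moreover $10\chi_f=\nu_0+2\nu_1$ if $g=2$ (\cite{Xi1}), and
$28\chi_f\geq3\nu_0+8\nu_1$ if $g=3$ (\cite{Mor}).
\end{itemize}

A curve of genus $b_0$ has connected covers of degree $k\geq2$ and genus $b\geq 0,$ simply branched over
general points, whenever $b-1\geq k(b_0-1).$ If $b_0\geq1,$ any branch data with even total ramification
are realized by a connected cover (\cite{EKS}). Base change by a cover of degree $k$ branched only under
smooth fibres multiplies $\chi_f$ and $K_f^2$ by $k.$

\subsection{Double covers}\label{dbl}

Let $\widetilde S$ be the canonical resolution of a double cover of a smooth surface $Y,$ with branch curve in $|2L|.$
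Let $w_i\geq1$ be the integral parts of half the multiplicities of the points blown up.
The formulas of \cite[V.22]{BHPV} give
\begin{equation}\label{canres}
K_{\widetilde S}^2-4\chi(\mathcal O_{\widetilde S})=2\big(K_Y^2-4\chi(\mathcal O_Y)\big)+2K_YL+2\sum(w_i-1).
\end{equation}
On the minimal resolution, negligible singularities do not affect $(\chi,K^2).$ An ordinary quadruple point
lowers this pair by $(1,2),$ and a $(3,3)$-point lowers it by $(1,1).$ In these last two cases the exceptional
divisor is a smooth elliptic curve.

\begin{lemma}\label{ell}
Let $S$ be a minimal surface of general type for which $\mathcal A$ fails. Suppose that $S$ is birational to a double
cover of a minimal surface $Y$ of maximal Albanese dimension, not of general type, with $q(Y)=q.$ Then $Y$ has
Kodaira dimension $1,$ and its elliptic fibration induces on $S$ a fibration of genus $2$ over a curve of genus $q-1.$
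\end{lemma}

\begin{proof}
Either $Y$ is abelian, or it is properly elliptic over a curve of genus $q-1$ and all its fibres have smooth support.
In the second case an \'etale cover of $Y$ is a product with an elliptic factor.
So in both cases $K_Y^2=\chi(\mathcal O_Y)=0$ and $Y$ has no negative curves. In particular $L$ is nef.
By (\ref{canres}),
$$K^2-4\chi=2K_YL+\nu,\qquad \nu:=2\sum(w_i-1)+K^2-K_{\widetilde S}^2.$$
If all $w_i=1,$ then $K_{\widetilde S}$ is the pullback of the nef class $K_Y+L,$ and $\nu=0.$ Otherwise $\nu\geq2.$
Since $\mathcal A$ fails, we must have $K_YL<4(q-2).$ Hence $Y$ is not abelian.
If $F_Y$ is an elliptic fibre, then $K_Y-2(q-2)F_Y$ is numerically equivalent to an effective divisor, so $LF_Y\leq1.$
Finally $LF_Y\ne0$ because $S$ is of general type.
\end{proof}

\subsection{Irrational pencils of large genus}

The next proposition produces a fibration when $q$ is comparable with $\chi.$
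The study of Hermitian forms on $H^0(\Omega^1)$ through $H^{1,1}$ goes back at least to \cite{CP},
and the use of a logarithmic determinant is the familiar device of Kempf and Ness.

\begin{proposition}\label{quad}
A smooth surface with $q\geq2$ and $p_g<q^2/4$ has a fibration over a curve of genus $b>q/2.$
\end{proposition}

\begin{proof}
Suppose that there is no such fibration, and put $V=H^0(\Omega^1_S).$ By the Castelnuovo--de Franchis theorem,
a subspace of $V$ on which the wedge product vanishes has dimension at most $q/2.$
We show that $q^2\leq4p_g.$

The intersection form on $H^{1,1}(S,\mathbb R)$ is Lorentzian. Let $\mathbb H$ be the sheet of $\{\alpha^2=1\}$
which meets the K\"ahler cone, with its hyperbolic metric. For $0\ne\omega\in V,$ the class
$c(\omega)=[i\omega\wedge\overline\omega]$ is a nonzero isotropic vector in the closure of the positive cone.
Each $v\in H^{1,1}(S,\mathbb R)$ defines a Hermitian form $h_v(\omega)=v\cdot c(\omega),$ and $h_\alpha$ is positive
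definite for $\alpha\in\mathbb H.$ The Cauchy--Schwarz inequality in $\alpha^\perp$ gives
\begin{equation}\label{lor}
\|\omega\wedge\omega'\|^2=c(\omega)\cdot c(\omega')\leq2h_\alpha(\omega)h_\alpha(\omega'),
\end{equation}
where $\|\sigma\|^2=\int\sigma\wedge\overline\sigma$ for a holomorphic $2$-form $\sigma.$

Let $\theta_\alpha=\sum i\omega_j\wedge\overline\omega_j,$ where $\omega_1,\ldots,\omega_q$ is an
$h_\alpha$-orthonormal basis. This form does not depend on the basis.
Given $x\in S,$ choose the basis so that $\omega_3,\ldots,\omega_q$ vanish at $x,$ and put
$\sigma=\omega_1\wedge\omega_2.$ If $\eta_1,\ldots,\eta_{p_g}$ is an orthonormal basis of $H^0(K_S),$ then at $x$ we have,
by (\ref{lor}),
$$\theta_\alpha\wedge\theta_\alpha=2\sigma\wedge\overline\sigma\leq
2\|\sigma\|^2\sum\eta_k\wedge\overline\eta_k\leq4\sum\eta_k\wedge\overline\eta_k.$$
Integration gives $[\theta_\alpha]^2\leq4p_g.$

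Fix $\alpha_0\in\mathbb H$ and let $\Phi(\alpha)=\log\det h_\alpha,$ the determinant being taken with respect to $h_{\alpha_0}.$
Then $d\Phi_\alpha(v)=v\cdot[\theta_\alpha]$ and $\alpha\cdot[\theta_\alpha]=q,$ so
$$|d\Phi_\alpha|^2=q^2-[\theta_\alpha]^2\geq q^2-4p_g.$$
On a complete manifold, a function which is bounded below has points of arbitrarily small gradient.
It is therefore enough to bound $\Phi$ from below.

Write $\alpha=(\cosh r)\alpha_0+(\sinh r)v,$ with $r\geq0,$ $v\perp\alpha_0$ and $v^2=-1.$
Let $t_1\leq\cdots\leq t_q$ be the eigenvalues of $h_v$ with respect to $h_{\alpha_0}.$ They lie in $[-1,1].$
If $\omega$ is an eigenvector for $-1,$ then $c(\omega)$ is orthogonal to the isotropic vector $\alpha_0+v,$
hence proportional to it. By the equality in (\ref{lor}), the wedge product vanishes on this eigenspace.
So $t_j>-1$ for $j>q/2.$ Since $v$ varies in a compact set, there is $\epsilon\in(0,1)$ such that
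$t_j\geq-1+2\epsilon$ for all $v$ and all $j>q/2.$ Now $\cosh r+t_j\sinh r$ is always at least $\exp(-r),$
and it is at least $\epsilon\exp(r)$ for $j>q/2.$ Hence $\Phi\geq q\log\epsilon.$
\end{proof}

\section{Restrictions on the invariants}\label{restr}

\subsection{Reduction to $g\leq3$}

\begin{proposition}\label{reduction}
Let $S$ be a minimal surface of general type and maximal Albanese dimension with $\chi>2\cdot10^6.$
If $\mathcal A$ fails, then $S$ has a fibration with $g\leq3$ and $b\geq1.$
\end{proposition}

\begin{proof}
Suppose first that $q\geq12$ and that $S$ has a fibration with $b>q/2.$ Then $1\leq q_f<b.$
Apply (\ref{erel}) and (F2). If $g\geq5,$ then $e\geq8(b-q_f)\geq8.$
If $g=4,$ then $q_f\leq4$ and $b\geq8,$ so $e\geq4.$ Hence $g\leq3.$

In the remaining case, Proposition \ref{quad} gives $q\leq11$ or $\chi\geq(q-2)^2/4.$ Thus
\begin{equation}\label{qsmall}
q\leq2\sqrt\chi+11<\chi/648.
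\end{equation}
As $e\leq1,$ we have $K^2\leq4\chi+8q<\frac92\chi.$ By \cite[Theorem 3.1]{LZ}, this inequality forces the Albanese map
of $S$ to factor through the quotient by an involution. So $S$ is birational to a double cover of a minimal surface
$Y$ of maximal Albanese dimension with $q(Y)=q.$ If $Y$ is not of general type, Lemma \ref{ell} finishes the proof.

Suppose that $Y$ is of general type. Then $K_YL\geq0,$ and the main theorem of \cite{LZ} states that
$$K_Y^2\geq4\chi(\mathcal O_Y)+4(q-2)\qquad\text{or}\qquad K_Y^2\geq\tfrac92\chi(\mathcal O_Y).$$

In the first case (\ref{canres}) gives $e\geq2K_YL.$ Hence $e=1$ and $K_YL=0.$
The normalization of the canonical model of $Y$ in $\mathbb C(S)$ is then a double cover \'etale in codimension $1,$
so it is the canonical model of $S.$ Therefore $K^2=2K_Y^2$ is even, which contradicts $e=1.$

In the second case (\ref{canres}) gives $\frac29K_Y^2+2K_YL\leq8q,$ so $K_Y(K_Y+L)\leq36q.$
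Let $P$ and $Q$ be the pullbacks of $K_S$ and $K_Y$ to $\widetilde S.$ Then
$$PQ\leq K_{\widetilde S}Q=2K_Y(K_Y+L)\leq72q.$$
Also $Q^2=2K_Y^2\geq 8\chi(\mathcal O_Y)\geq2q,$ because $\chi(\mathcal O_Y)\geq\max\{1,q-3\}$ (\cite[Appendix]{De}).
The index theorem gives $4\chi\leq K^2\leq(PQ)^2/Q^2\leq2592q,$ which contradicts (\ref{qsmall}).
\end{proof}

\subsection{$g=2,3$ and $q_f=g-1$}

For $g=2$ the next lemma is contained in \cite[\S3]{Xi1}. The same argument serves for $g=3$ (compare \cite{Mol}).
Recall that, for $d\geq3,$ the modular curve $X(d)$ has genus $1+(1-6/d)\lambda_d,$ and that the Hodge bundle of
its universal elliptic curve has degree $\lambda_d.$

\begin{lemma}\label{modular}
Let $f:S\rightarrow B$ be a relatively minimal fibration with $q_f=g-1.$
\begin{itemize}
\item[{\rm(a)}] If $g=2,$ then either $K_f^2=4\chi_f,$ or for some $d\geq3$ there is a map $B\rightarrow X(d)$ of degree
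$k\geq1$ with $\chi_f=k\lambda_d$ and $K_f^2=(7-6/d)\chi_f.$
\item[{\rm(b)}] If $g=3,$ then $K_f^2\geq6\chi_f.$
\end{itemize}
\end{lemma}

\begin{proof}
The Jacobian of a smooth fibre $F_t$ contains the fixed part $A,$ of dimension $g-1,$ on whose homology the monodromy
acts trivially. Let $E_t$ be the complementary elliptic curve and $d$ its degree for the principal polarization.
Then $A\cap E_t=E_t[d],$ and the map $F_t\rightarrow J(F_t)/A$ has degree $d$ (\cite[Chapter 12]{BL}).
In particular $d\geq2,$ and the monodromy is trivial on $E_t[d].$

{\em The case $d\geq3.$} The family $E_t$ is pulled back by a map $B\rightarrow X(d).$ This map has degree $k\geq1,$ because $q_f<g.$
The Jacobian is isogenous to $A\times E_t,$ so it has semistable reduction. Hence $f$ is semistable and $\chi_f=k\lambda_d.$

Consider a fibre with $\nu>0$ non-separating nodes. Its toric rank is $1,$ so these nodes form the only cycle of the
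dual graph. Their vanishing cycles all equal $\pm\gamma$ in homology, with $\gamma$ primitive.
Being orthogonal to $H_1(A),$ the class $\gamma$ lies in $H_1(E_t).$ The local monodromy is
$x\mapsto x+\nu\langle x,\gamma\rangle\gamma,$ and the intersection form restricts on $H_1(E_t)$ to $d$ times a unimodular form.
So the elliptic family has a fibre of type $I_{d\nu}.$ Summing over the fibres gives $d\nu_0=12\chi_f.$

Now apply (F4). For $g=2$ we get $K_f^2=7\chi_f-\nu_0/2=(7-6/d)\chi_f.$ For $g=3$ we get
$\nu_0+\nu_1\leq\frac72\chi_f+\frac58\nu_0\leq6\chi_f,$ hence $K_f^2\geq6\chi_f.$

{\em The case $d=2.$} The double covers $F_t\rightarrow J(F_t)/A$ define an involution $\iota$ of $S$ over $B.$
It acts as $-1$ on $A$ and as $1$ on $E_t.$

Let $g=2.$ Divide by the product of $\iota$ and the hyperelliptic involution. This exhibits $S,$ birationally, as a double cover of a
relatively minimal genus one fibration $Y\rightarrow B$ with $q(Y)=b+1.$ All fibres of $Y$ have smooth support, and none is multiple,
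since $L$ has degree $1$ on them. So $K_{Y/B}\equiv0.$ The branch curve is the union of a bisection and of some fibres,
so its singularities are negligible. Therefore $K_f^2=2L^2=4\chi_f.$

Let $g=3.$ By (F1), the anti-invariant part of $f_*\omega_f$ is trivial, so the invariant part is a line bundle of degree $\chi_f.$
It gives an effective divisor $Z\equiv K_f-\chi_fF$ which cuts on $F$ the four fixed points of $\iota.$
Each horizontal component $C$ of $Z$ has multiplicity $1,$ so $K_fC\geq C^2+\chi_fFC.$
By adjunction and the Hurwitz formula, $K_fC+C^2\geq0.$ Thus $K_fC\geq\frac12\chi_fFC.$ As $K_f$ is nef,
$K_f^2=4\chi_f+K_fZ\geq6\chi_f.$
\end{proof}

\subsection{$g=3$ and $q_f=1$}

Here we pass to large \'etale covers, as in \cite{Xi2}, \cite{Pa} and \cite{LZ}.

\begin{lemma}\label{gap}
Let $f:S\rightarrow B$ be a relatively minimal fibration with $g=3,$ $q_f=1$ and $b\geq1.$
If $K_f^2=4\chi_f+1,$ then $\chi_f=1.$
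\end{lemma}

\begin{proof}
We have $e=1,$ and $\chi_f\geq1$ because $K_f^2\leq12\chi_f.$
Let $E\subset{\rm Pic}^0(S)$ be an elliptic curve complementary to $f^*{\rm Pic}^0(B).$
For a large prime $N,$ the group $E[N]$ injects into ${\rm Pic}(F).$ It defines an \'etale cover $S_N\rightarrow S$ with group
$G\cong(\mathbb Z/N)^2.$ The fibration $f_N:S_N\rightarrow B$ has general fibre $F_N$ of genus $2N^2+1$ and invariants
$N^2K_f^2,$ $N^2\chi_f.$ Moreover
$$f_{N*}\omega_{f_N}=\bigoplus_{\eta\in E[N]}V_\eta,\qquad V_\eta:=f_*(\omega_f\otimes\eta).$$
For $\eta\neq0$ the summand $V_\eta$ is nef of rank $2,$ and it has degree $\chi_f$ by Riemann--Roch.

By semicontinuity there is a finite set $\Sigma\subset E$ outside which the $V_\eta$ all have the same
Harder--Narasimhan slopes $\mu_1\geq\mu_2\geq0,$ with $\mu_1+\mu_2=\chi_f.$
Let $\mathcal E$ be the sum of the $V_\eta$ for $\eta\in E[N]\setminus\Sigma.$ Its rank is $r=2N^2-O(1).$

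Suppose that $\mu_1>\mu_2.$ Then both are integers. Apply (F3) to $\mathcal E$ and to the sum of the destabilizing line
subbundles, which has rank $r/2.$ Clifford's theorem gives $d_1\geq r-2$ and $d_2\geq2r-2.$
Dividing by $N^2$ and letting $N\to\infty,$ we obtain
$$K_f^2\geq6(\mu_1-\mu_2)+8\mu_2\geq4\chi_f+2,$$
a contradiction. So $\mathcal E$ is semistable of slope $\chi_f/2.$

Let $\phi:F_N\rightarrow\mathbb P^{r-1}$ be the map defined by $\mathcal E.$
Since $(r-1)\deg\phi\leq4N^2,$ it has degree $1$ or $2$ onto its image for large $N.$

Suppose that the degree is $2.$ The covering involution $\sigma$ of $S_N$ commutes with $G,$ since $\mathcal E$ is $G$-invariant.
The curve $F_N/\sigma$ carries a linear series of dimension $r-1$ and degree at most $2N^2.$
By Clifford's theorem this series is non-special, so $F_N/\sigma$ has genus at most $2N^2-r+1=O(1).$
The group $G$ acts faithfully on this curve, and for large $N$ this forces the genus to be $1.$
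Hence $\sigma$ descends to an involution of $S$ with $F/\sigma$ of genus at most $1.$
This involution fixes every $\eta\in E[N],$ so it acts trivially on ${\rm Pic}^0(S)/f^*{\rm Pic}^0(B).$
Thus $q(S/\sigma)=q,$ and $S/\sigma\rightarrow B$ is an elliptic fibration which induces on $S$ a fibration of genus $3.$
This contradicts Lemma \ref{ell}.

So $\phi$ is birational for large $N,$ and its image has degree at least $2r-2.$
By Castelnuovo's lemma, the image of ${\rm Sym}^2\mathcal E\rightarrow f_{N*}\omega_{f_N}^2$ has rank at least $3r-3.$
Its slope is at least $\chi_f.$ By (F1), $N^2(K_f^2+\chi_f)\geq(3r-3)\chi_f.$
In the limit $K_f^2\geq5\chi_f,$ so $\chi_f=1.$
\end{proof}

\subsection{Proof of Theorem \ref{structure} and of necessity in Theorem \ref{main}}\label{nec}

Suppose that $\mathcal A$ fails, and take the fibration of Proposition \ref{reduction}. It has $1\leq q_f\leq g\leq3.$
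\begin{itemize}
\item If $q_f=g,$ then $S$ is a product, and $(\chi,\delta)=(q-3,0)$ or $(2q-8,0).$
\item If $g=2$ and $q_f=1,$ then $\chi=q-2+\chi_f$ and $K^2=8(q-2)+K_f^2.$ Lemma \ref{modular}(a) and the Hurwitz formula for
$B\rightarrow X(d)$ give $\mathcal B_d$ for some $d\geq2.$
\item If $g=3$ and $q_f=1,$ then $e=K_f^2-4\chi_f\geq0,$ so $e=1.$ By Lemma \ref{gap}, $(\chi,\delta)=(2q-3,3).$
\item If $g=3$ and $q_f=2,$ then $\chi=2q-6+\chi_f$ and $e=4\chi_f-\delta-8.$ Lemma \ref{modular}(b) gives $\delta\leq2\chi_f.$
Since $e\leq1,$ it follows that $\chi_f\leq4$ and $\delta\leq8.$
\end{itemize}
This proves Theorem \ref{structure}. Under the hypotheses of Theorem \ref{main}, the third case is excluded.
In the fourth case $\delta$ is even, so $e\leq-2$ and $4\chi_f-6\leq\delta\leq2\chi_f.$ The solutions with $\delta\geq0$ are
$$(\chi_f,\delta)=(0,0),\ (1,0),\ (1,2),\ (2,2),\ (2,4),\ (3,6).$$
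These are the last six pairs in $\mathcal C.$ \qed

\section{Constructions}\label{constr}

A fibration with $g=3$ and $q_f=1$ has $b=q-1,$ $\chi_f=m$ and $K_f^2=4m+e.$
Table (\ref{tab}) lists the ranges in which we realize given values $q=b+1,$ $\delta\geq0$ and $e\geq0.$
All rows but the last are realized by such fibrations.
\begin{equation}\label{tab}
\begin{tabular}{c|c|l}
Section & $b$ & Conditions\\ \hline
\ref{even} & $\geq1$ & $\delta$ even, $e\ne2$\\
\ref{etale} & $\geq0$ & $\delta\geq8,$ $3\delta+3\leq8m$\\
\ref{tac} & $\geq2$ & $2\leq e<2m,$ and either $e=2$ or $\delta\geq9$ is odd\\
\ref{tac} & $0,1$ & $e\geq8,$ $3\delta+3>8m,$ $m\geq200$\\
\ref{abel} & $1$ & $2\leq e\leq7,$ $m\geq200$
\end{tabular}
\end{equation}
The cases $\mathcal B_d$ and $\mathcal C$ are treated in Section \ref{rest}.
When $b\geq1$ and $K^2>0,$ a relatively minimal fibration automatically gives a minimal surface of general type.

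\subsection{$K^2$ even}\label{even}

We use quotients of products of curves (compare the examples with $p_g=q=2$ in \cite{Pen}).
Let $D_4=\langle\rho,\tau\rangle$ be the dihedral group of order $8,$ with $\rho$ of order $4,$ $\tau$ a reflection and
$z=\rho^2=[\tau,\rho].$ Let $F$ be a $D_4$-cover of an elliptic curve, branched over one point with monodromy $z.$
Then $F$ has genus $3,$ the element $z$ has four fixed points, and the other nontrivial elements have none.
The curve $F/z$ is elliptic.

On a curve $B$ of genus $b\geq1,$ prescribe the following local monodromies.
\begin{itemize}
\item If $\delta=4j,$ take $j$ copies of $z$ and $2(m-j)$ copies of $\tau.$
\item If $\delta=4j+2,$ then $e\geq6,$ so $m\geq j+2.$ Take $j$ copies of $z,$ the triple $\tau,\tau\rho,\rho^{-1},$
and $2(m-j-2)$ copies of $\tau.$
\end{itemize}
Their product is $z^j.$ Send the generators of one handle of $B$ to $(z,1)$ if $j$ is even and to $(\tau,\rho)$ if $j$ is odd,
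and send the other handles to $1.$ This defines a connected Galois cover $B'\rightarrow B$ whose group $G\subset D_4$ contains $z.$

The quotient $(F\times B')/G$ has four nodes over each point with monodromy $z,$ two nodes over the point with monodromy
$\rho^{-1},$ and no other singularities. So it has $\delta$ nodes. Its minimal resolution has
$$K_f^2=8\sum\left(1-\frac{1}{o_i}\right)=8m-\delta,$$
where the $o_i$ are the orders of the local monodromies. Its topological Euler number is $\frac12K^2+\frac32\delta.$
By Noether's formula $8\chi=K^2+\delta,$ so $\chi_f=m.$ Finally $q_f=g(F/G)=1.$

\subsection{$K^2$ close to $8\chi$}\label{etale}

Let $E$ be the elliptic curve $y^2=s(s^2-4),$ and let $u$ be a coordinate on $\mathbb P^1.$
Let $T_0$ be the minimal resolution of the normal double cover of $E\times\mathbb P^1$ given by
$$x^2=u^2+su+1.$$
The branch curve has degree $2$ on the fibres of both projections. Its only singularities are two nodes, at
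$(s,u)=(-2,1)$ and $(2,-1).$ So $u:T_0\rightarrow\mathbb P^1$ is a fibration of genus $2$ with
$\chi_f=1,$ $K_f^2=4$ and $q_f=1.$

The fibres over $u=\pm1$ have the form $R_j+R_j',$ $j=1,2.$ Here $R_j$ is the exceptional $(-2)$-curve, $R_j'$ is a smooth
elliptic curve and $R_jR_j'=2.$ The $R_j$ are the only rational curves in fibres.
The fibre $F_\infty$ consists of two copies of $E,$ on which $x/u=\pm1.$

\begin{lemma}\label{div}
The class $R_1+R_2+F_\infty$ is divisible by $2$ in ${\rm Pic}(T_0).$
\end{lemma}

\begin{proof}
Put $h=2u+s-2x$ and $h'=2u+s+2x,$ so that $hh'=s^2-4.$ The divisor of $h$ is supported over $s=\pm2,\infty$ and over $u=\infty.$

The functions $s\mp2$ have double zeros on $E.$ Along a horizontal curve over $s=\pm2,$ the sum $h+h'$ does not vanish identically,
so $h$ has order $0$ or $2.$ Over $s=\infty,$ the function $s$ has a double pole and $x$ a simple pole, so $h$ has order $-2.$
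On one component of $F_\infty,$ $h$ has a simple pole. On the other, $h'$ has a simple pole, so $h$ has a simple zero.
Along $R_j,$ both $h$ and $h'$ vanish and their product has order $2,$ so $h$ has order $1.$
Hence ${\rm div}(h)$ equals $R_1+R_2+F_\infty$ modulo $2.$
\end{proof}

Let $\delta\geq8$ and $3\delta+3\leq8m.$ Write $\delta=4k+i$ with $k\geq2$ and $0\leq i\leq3,$ and put $v=2m-3k-i\geq0.$
Let $B\rightarrow\mathbb P^1$ be a cover of degree $k$ and of any genus $b\geq0,$ branched over general points.
The base change $T\rightarrow B$ of $T_0$ has $2k$ fibres of the form $R_j+R_j'.$ Choose general fibres $F_1,\ldots,F_v$ and set
$$\Delta=R_1'+\cdots+R_i'+R_{i+1}+\cdots+R_{2k}+F_1+\cdots+F_v.$$
This curve is smooth. Modulo $2{\rm Pic}(T),$ Lemma \ref{div} identifies $\Delta$ with the pullback of a divisor of even degree
$k+i+v$ on $B.$ So $\Delta\in|2L|$ for some $L,$ and $L^2=-k,$ $K_{T/B}L=i+v.$

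Take the corresponding double cover. Its fibre over $R_j+R_j'$ is connected and has a component of multiplicity $1.$
Hence the general fibre is a connected \'etale double cover of a curve of genus $2,$ so it is hyperelliptic of genus $3.$
The curves $R_{i+1},\ldots,R_{2k}$ give $2k-i$ exceptional curves. Contracting them yields a relatively minimal fibration $f:S\rightarrow B$ with
$$\chi_f=2k+\tfrac12(-k+i+v)=m,$$
$$K_f^2=2\big(4k+2(i+v)-k\big)+2k-i=8m-\delta.$$
The anti-invariant part of $f_*\omega_f$ is a line bundle of degree $m-k>0.$ It contributes nothing to $q,$ so $q_f=1.$

\subsection{$K^2$ close to $4\chi+8(q-2)$}\label{tac}

We start from an elliptic bundle $Y_0\rightarrow B_0$ and two smooth bisections $C_1\equiv C_2.$
They are simply tangent to each other at a point $P,$ where both are tangent to the fibre.
At every other point, $C_1+C_2$ meets the fibre with multiplicity at most $2.$
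Put $a=C_1^2/2.$ We use two such configurations.
\begin{itemize}
\item[(i)] Let $C_1$ be a curve of genus $2$ with a double cover onto an elliptic curve $B_0,$ and let
$Y_0=J(C_1)\rightarrow B_0$ be the norm map. The curve $C_1$ is tangent to the fibres at two points $P,P'.$ Put $C_2=C_1+(P-P').$
Since $C_1C_2=2,$ the two curves meet only at $P.$ Here $a=1.$
\item[(ii)] Let $x$ be a function of degree $2$ on an elliptic curve $E,$ with a double zero and simple poles.
Take $Y_0=E\times\mathbb P^1,$ $B_0=\mathbb P^1,$ $C_1=\{x=u\}$ and $C_2=\{x=-u\}.$ Here $a=2.$
\end{itemize}

Let $r_3,r_4\geq0.$ Take a cover $B\rightarrow B_0$ of degree $D\geq r_3+2r_4$ whose fibre over the image of $P$ has $r_4$ double points
and is otherwise reduced. On $Y=Y_0\times_{B_0}B,$ the pullback of $C_1+C_2$ has $r_4$ ordinary quadruple points and $D-2r_4$ tacnodes
tangent to the fibres. Its other singularities are double points.

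Add an even number $v\geq r_3$ of fibres, $r_3$ of them through tacnodes and the others general.
This creates $r_3$ points of type $(3,3).$ The resulting curve lies in $|2L|$ with $L^2/2=aD+v.$
By Section \ref{dbl}, the minimal resolution of the double cover is a relatively minimal fibration of genus $3$ with
$$\chi_f=aD+v-r_3-r_4,\qquad K_f^2=4\chi_f+3r_3+2r_4.$$
Clearly $q_f\geq1.$ If $3r_3+2r_4<2\chi_f,$ then $q_f=1$ by Lemma \ref{modular}(b).
We now choose the parameters so that $\chi_f=m$ and $3r_3+2r_4=e.$

{\em Third row of the table.} Use (i). If $e=2,$ take $r_3=v=0,$ $r_4=1$ and $D=m+1.$
Otherwise $e$ is odd and $m\geq3.$ Write $e=3r_3+2r_4$ with $r_4\leq2,$ so that $r_3$ is odd.
Take $v=r_3+1$ and $D=m-1+r_4\geq2.$ Then $D\geq r_3+2r_4,$ because $2(r_3+r_4)=e-r_3\leq2m-2.$
The cover $B\rightarrow B_0$ exists for every $b\geq2,$ since $2b-2\geq r_4.$

{\em Fourth row of the table.} Use (ii). The conditions give $3e\leq4m+2,$ so $e<2m.$
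Write $e=3r_3+2r_4$ with $r_4\leq2.$ As $e\geq8,$ we have $r_3\geq2.$
Replacing $(r_3,r_4)$ by $(r_3-2,r_4+3)$ if necessary, we may assume that $m+r_3+r_4$ is even and $r_4\leq5.$
Let $v$ be the even one of $r_3,$ $r_3+1,$ and put $D=(m+r_3+r_4-v)/2.$ For $m\geq200,$
$$D\geq\frac{m-1}{2}\geq\frac{4m+2}{9}+10\geq r_3+2r_4.$$
The cover exists because, on a curve of genus $b\leq1,$ every effective divisor of degree at least $2$ is the divisor of zeros of a function.
The general fibre is hyperelliptic, being a double cover of the conic $w^2=x^2-u^2.$

\subsection{$q=2$ and $2\leq K^2-4\chi\leq7$}\label{abel}

Write $e=3r_3+2r_4$ with $r_3+r_4\leq3.$ Take an abelian surface whose N\'eron--Severi group is generated by an ample class $L$ with
$L^2=2(m+r_3+r_4)\geq400.$

By \cite{BS}, a bundle $K+M$ separates all subschemes of length $k+1$ if $M^2\geq4k+5$ and $MC\geq2k+2$ for every curve $C.$
Thus $L$ and $2L$ separate subschemes of length $85.$ A $6$-jet has length $28.$ So we can prescribe the $6$-jets of a member of $|2L|$
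at $r_3+r_4$ points without creating other base points. By Bertini's theorem there is a member with $r_3$ points of type $(3,3),$
with $r_4$ ordinary quadruple points, and smooth elsewhere.

The minimal resolution of the double cover contains no rational curve, and it has $\chi=m$ and $K^2=4m+e.$
The singular points impose independent conditions on $|L|,$ so $q=2.$

\subsection{The cases $\mathcal B_d$ and $\mathcal C$}\label{rest}

For $\mathcal B_2,$ put $n=\chi-q+2,$ which is non-negative since $K^2\leq8\chi.$ Let $B$ have genus $q-1.$
Take the double cover of $E\times B$ branched on two constant sections and $2n$ fibres, with $L=\mathcal O_E(p)\boxtimes M$
for a nontrivial $M$ of degree $n.$ This classical example has $q_f=1,$ $\chi_f=n$ and $K_f^2=4n.$

For $d\geq3,$ Xiao (\cite[\S3]{Xi1}) constructed a semistable fibration of genus $2$ over $X(d)$ with $q_f=1,$ $\chi_f=\lambda_d$ and
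$K_f^2=(7-6/d)\lambda_d.$ The conditions in $\mathcal B_d$ are exactly those for $X(d)$ to have a cover of degree $k$ and genus $q-1.$
Base change by such a cover, branched over general points, gives the required surface.

The first two pairs of $\mathcal C$ are realized by products with a curve of genus $2$ or $3.$
For the next two, let $F$ be a curve of genus $3$ with a free involution, and let $B$ have genus $q-2.$
Take $(F\times B')/(\mathbb Z/2),$ where $B'\rightarrow B$ is a connected double cover with $0$ or $2$ branch points.

For the last four, let $A$ be a simple abelian surface with a polarization $H$ of type $(1,2).$
The pencil $|H|$ has genus $3$ and four simple base points. The translations preserving $H$ form a group $(\mathbb Z/2)^2,$
which acts faithfully on the pencil (\cite{Ba}). Let $A'$ be the quotient by this group of the blow-up of $A$ at the base points.
It is smooth, with $\chi=0$ and $K^2=-1,$ and it has a fibration of genus $3$ over $\mathbb P^1$ with three double fibres.

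Let $B\rightarrow\mathbb P^1$ be a double cover of genus $b\geq1,$ branched under $j\leq3$ of the double fibres and otherwise at general points.
The normalized base change is a double cover of $A'$ branched on $2b+2-j$ smooth fibres. It is relatively minimal, and
\begin{equation}\label{barth}
q=b+2,\qquad\chi=2q-2-j,\qquad K^2=8\chi-2.
\end{equation}
The values $j=3,2$ give the pairs $(2q-5,2)$ and $(2q-4,2).$
For $j=3$ and $b=1$ we have $(\chi_f,\delta)=(1,2).$ Base changes of this fibration of degree $2$ and $3$ give
$(2q-4,4)$ and $(2q-3,6)$ for every $q\geq3.$

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
After Sections \ref{nec} and \ref{rest}, it remains to realize $\mathcal A.$
If $\delta$ is even and $e\ne2,$ use the first row of Table (\ref{tab}). So assume that $e=2$ or that $\delta\geq9$ is odd.

Let $q\geq3.$ If $e<2m,$ use the third row. If $e=2$ and $m=1,$ use (\ref{barth}) with $j=1.$
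In the remaining case $9\leq\delta\leq2m,$ and the second row applies.

Let $q=2.$ Then $m=\chi$ is large. The last row covers $e\leq7,$ and the second and fourth rows together cover $e\geq8.$
\end{proof}

\begin{proof}[Proof of Corollary \ref{limit}]
The triples in $\mathcal A$ give the triangle. For fixed $d,$ those in $\mathcal B_d$ give the points $(x,y)$ with
$$x=8y+\left(7-\tfrac6d\right)(1-y),\qquad0\leq y\leq1,\qquad y\geq\left(1-\tfrac6d\right)(1-y).$$
This is the segment from $(8,1)$ to $P_d.$ Sequences with $d\to\infty$ give the segment ending at $P_\infty.$
By Section \ref{nec}, all other surfaces, including those with $\delta\in\{1,3,5,7\},$ contribute only the points $(8,1)$ and $(8,\frac12).$
\end{proof}

\begin{proof}[Proof of Theorem \ref{planes}]
Let $S$ be a minimal double plane of general type with $q=1,$ and let $f:S\rightarrow E$ be its Albanese fibration, of genus $g.$
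The involution acts on $E$ with quotient $\mathbb P^1.$ So $f$ is birational to a base change of degree $2$ of a fibration
$f':W\rightarrow\mathbb P^1$ with $W$ rational, and $\chi_{f'}=g.$
The bundle $f_*\omega_f$ injects into the pullback of $f'_*\omega_{f'}$ (\cite[\S3]{Vi}). Hence $\chi=\chi_f\leq2g.$
By (F2), $K^2\geq4\chi-4\chi/g\geq4\chi-8.$

Now let $q=1,$ $\chi\geq200$ and $4\chi\leq K^2\leq8\chi-8.$ Then $m=\chi+2,$ $e\geq8$ and $\delta\geq8.$
The second or the fourth row of Table (\ref{tab}), with $b=0,$ gives a relatively minimal fibration $S\rightarrow\mathbb P^1$
with these invariants and with hyperelliptic fibres of genus $3.$
The quotient by the hyperelliptic involution is birational to a conic bundle over $\mathbb P^1,$ so $S$ is a double plane.

Suppose that $S$ is not minimal. Then the image $F_0$ of $F$ on the minimal model $S_0$ has $F_0^2\geq1$ and $K_{S_0}F_0\leq4.$
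Hence $h^0(K_S-5F)=0,$ and restriction to five fibres gives $p_g\leq15.$ But $p_g=\chi\geq200.$
So $S$ is minimal, and it is of general type because $K^2>0.$
\end{proof}

\end{document}
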